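\documentclass[showkeys,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sign-Changing Compactons and Exact Tails in Strongly Nonlinear Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the lattice with interaction force $|Q|^{n-1}Q$ carries many different compactons when the nonlinearity index $n$ is large. For every odd $M\ge3$ up to a fixed power of $n$ there is a solitary wave with exactly $3M-1$ zeros, close to an explicit piecewise linear profile. The construction applies to all sufficiently steep convex forces. We also determine, for every $n>1$, the super-exponential tail of a compacton up to a relative error that tends to zero. The constant in the known decay law has to be replaced by a periodic function, which is strongly modulated for large $n$.
\end{abstract}

\keywords{Nonlinear Hamiltonian lattices; Compactons; Solitary waves}

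\maketitle

\section{Introduction}

A chain of particles coupled by a pure power law supports no sound, but it does support solitary waves. Nesterenko found them in the Hertz chain of beads~\cite{Nesterenko}. Their existence on the lattice was proved in Refs.~\cite{FW,MacKay}, and bell-shaped profiles were constructed in Ref.~\cite{SK}. They are called compactons because their tails fall off extremely fast. Chatterjee~\cite{Chatterjee} derived the decay law $\exp(-Cn^s)$ by a formal expansion, and English and Pego~\cite{EP} proved a double-exponential upper bound. Ahnert and Pikovsky~\cite{AP} computed the waves of one sign for general $n$ with Petviashvili's iteration. They recovered the decay law by Laplace's method and confirmed it numerically, after averaging over small oscillations of the decay rate.

Here we ask how many compactons the lattice has, and what their tails are exactly. For steep interactions, waves with one hump approach the tent-shaped pulse of a chain of hard spheres~\cite{FM,Treschev,HM1,Herrmann}. Herrmann and Matthies established their local uniqueness for a class of singular potentials~\cite{HM2}. Less is known about waves that change sign. The closest result is that of Arioli and Koch~\cite{AK}, who gave computer-assisted proofs for individual waves, some with several sign changes, in particular polynomial chains. We show analytically that the number of solitary waves of a given velocity is unbounded: it grows at least as a power of $n$. The model is set up in Section~\ref{sec:model}, and the waves are constructed in Section~\ref{sec:waves}. In Section~\ref{sec:tails} we prove an asymptotic formula for the tails, prefactor included. It covers the new waves and all waves of one sign, in particular the Hertz compacton. Section~\ref{sec:con} lists what remains open.

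\section{The model}
\label{sec:model}

We consider the Hamiltonian $H=\sum_k[p_k^2/2+W(q_{k+1}-q_k)]$, with $W(0)=0$ and force $F=W'$. The strains $Q_k=q_{k+1}-q_k$ obey
\begin{equation}
\ddot Q_k=F(Q_{k+1})-2F(Q_k)+F(Q_{k-1}).
\label{motion}
\end{equation}
Our main case is the lattice of Ref.~\cite{AP},
\begin{equation}
F(Q)=|Q|^{n-1}Q,\qquad n>1.
\label{power}
\end{equation}

\paragraph{Solitary waves.}
A solitary wave is a nonzero solution $Q_k=Q(k-\lambda t)$ with $Q(\pm\infty)=0$. For $\lambda=1$, Eq.~\eqref{motion} is equivalent to~\cite{Treschev,EP}
\begin{equation}
Q=\Lambda*F(Q),\qquad \Lambda(s)=\max(1-|s|,0).
\label{wave}
\end{equation}
Let $A$ denote convolution with the indicator function $\chi$ of $[-\frac12,\frac12]$. Then $A^2$ is convolution with $\Lambda$. The operator $A$ is symmetric, and its norm is at most one as a map $L^2\to L^2$, $L^1\to L^2$ or $L^2\to L^\infty$. We write $\|\cdot\|$ for the $L^2$ norm. Differentiating \eqref{wave} gives
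\begin{equation}
Q'(s)=\int_s^{s+1}F(Q)\,dy-\int_{s-1}^{s}F(Q)\,dy .
\label{deriv}
\end{equation}

\paragraph{Steep forces.}
We call an odd $C^1$ force $\kappa$-steep if it is positive and convex on $(0,\infty)$ and
\begin{equation}
F(1)=1,\qquad rF'(r)\ge\kappa F(r)\quad\text{for } r\ge\tfrac12 .
\label{steep}
\end{equation}
Thus $F(r)/r^\kappa$ is nondecreasing for $r\ge\frac12$. The force \eqref{power} is $n$-steep.

\paragraph{Scaling.}
Suppose that $Q$ solves \eqref{wave} with $F(r)=F_0(ar)/F_0(a)$. Then $aQ$ is a solitary wave for the force $F_0$, with $\lambda^2=F_0(a)/a$. This transformation leaves the power law unchanged, so we set $\lambda=1$.

\section{Sign-changing solitary waves}
\label{sec:waves}

We first find explicit profiles $Q^M$ for infinitely steep interaction, and then pass to the lattice. The result is as follows.

\medskip
\noindent\textbf{Theorem 1.} \emph{There are absolute constants $C_*$ and $C$ with the following property. Let $M\ge3$ be odd, and let $F$ be $\kappa$-steep with $\kappa\ge M^{C_*}$. Then \eqref{wave} has an even solitary wave $Q$ with}
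\[
\sup|Q-Q^M|\le M^C\kappa^{-1/4}.
\]
\emph{It has exactly $3M-1$ zeros, all simple, and it is positive for large $|s|$.}
\medskip

Translations, reflections and scaling preserve the number of zeros. Hence, for some $\gamma>0$ and all large $n$, the lattice \eqref{power} has at least $n^\gamma$ inequivalent compactons at every nonzero velocity. By scaling, the theorem also applies to $F_0(r)=r+|r|^{n-1}r$ with $n>M^{C_*}$, at all large velocities. For the single force $F_0(r)=\sinh r$, it shows that the number of solitary waves tends to infinity with the velocity.

In this section $X\lesssim Y$ means $X\le M^CY$ with an absolute $C$, and $O(\cdot)$ is used in the same sense. We first fix $\rho=M^{-C_1}<1/(8M)$ with $C_1$ large, and then take $C_*$ large.

\subsection{The square-well limit}

As $\kappa\to\infty$, the potential becomes a square well with walls at $Q=\pm1$; this is the hard-point chain of Ref.~\cite{Delfini}. The force then consists of impulses. We look for a profile that touches the walls $\sigma_j=(-1)^{j-1}$ at points $x_1<\dots<x_{M+2}$. All configurations $x$ below are symmetric: $x_{M+3-j}=-x_j$.

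Let $\Gamma_{ij}(x)=\Lambda(x_i-x_j)$ be the Gram matrix of the functions $\chi(\cdot-x_j)$. Put $\mu(x)=\Gamma(x)^{-1}\sigma$ and
\begin{equation}
E(x)=\sigma\cdot\mu(x)=\min\{\|V\|^2:\ AV(x_j)=\sigma_j\text{ for all }j\}.
\label{E}
\end{equation}
The minimizer is $V=\sum_j\mu_j\chi(\cdot-x_j)$, and $\mu_{M+3-j}=\mu_j$. We need a strict local minimum of $E$ at which $\sigma_j\mu_j>0$, and at which $|AV|<1$ away from the points $x_j$.

\subsubsection{Locked collisions}

Call $x$ locked if $x_{M+1}-x_1=x_{M+2}-x_2=1$. Physically, two adjacent bonds then hit opposite walls at the same instant. For locked $x$ the points $x_j\pm\frac12$ bound $2M+1$ consecutive cells. Their lengths satisfy $h_j=x_{j+1}-x_j$ for $j\le M$, $h_{j+M}=h_j$, and $h_1+\dots+h_M=1$.

Let $d_i$ be the integral of $V$ over cell $i$. The constraints in \eqref{E} read $d_j+\dots+d_{j+M-1}=\sigma_j$. Their general solution is
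\begin{equation}
\begin{gathered}
d_1=d_{2M+1}=\alpha,\qquad d_{M+1}=\alpha-2,\qquad \alpha=1-\textstyle\sum_{j=2}^M\varepsilon_j,\\
d_j=\varepsilon_j+\sigma_j,\qquad d_{j+M}=\varepsilon_j-\sigma_j\qquad(2\le j\le M),
\end{gathered}
\label{cells}
\end{equation}
with free parameters $\varepsilon_j$. Define
\[
L_1=\sqrt{2\alpha^2+(\alpha-2)^2},\qquad L_j=\sqrt{2+2\varepsilon_j^2}\quad(j\ge2),\qquad \mathcal L=\sum_{j=1}^ML_j .
\]
The minimizing $V$ is constant on each cell, so
\begin{equation}
E(x)=\min_{\varepsilon_j}\sum_{j=1}^M\frac{L_j^2}{h_j}
=\min_{\varepsilon_j}\Big[\mathcal L^2+\sum_{j=1}^M\frac{(L_j-\mathcal Lh_j)^2}{h_j}\Big].
\label{locked}
\end{equation}

The function $\mathcal L$ is strictly convex, coercive and symmetric in the $\varepsilon_j$. At its minimum all $\varepsilon_j$ therefore equal one number $\varepsilon$, determined by
\begin{equation}
\frac{3\alpha-2}{L_1}=\frac{2\varepsilon}{L_2},\qquad \alpha=1-(M-1)\varepsilon .
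\label{eps}
\end{equation}
From now on $\alpha$ and $L_j$ denote the values at this minimum, and $L=\min\mathcal L$. Equation~\eqref{eps} excludes $\varepsilon\le0$, and hence gives $\frac23<\alpha<1$. It follows that $\sqrt2\le L_j\le\sqrt3$ and $3\alpha-2\le3\varepsilon$, so that
\begin{equation}
\frac1{3M}\le\varepsilon<\frac1{3(M-1)} .
\label{epsbounds}
\end{equation}
Let $x^0$ be the locked configuration with $h_j=L_j/L$. Then $E(x^0)=L^2$ and $1/(2M)\le h_j\le\frac12$. We write $\mu=\mu(x^0)$.

On the first $M$ cells, $V$ takes the values
\[
V_1=L\alpha/L_1,\qquad V_j=L(\sigma_j+\varepsilon)/L_2\quad(2\le j\le M).
\]
They alternate in sign, with $L/\sqrt6<V_1<L/\sqrt3$ and $V_M>L/\sqrt2$. We have $\mu_1=\mu_{M+2}=V_1$, $\mu_j=V_j-V_{j-1}$ for $2\le j\le M$, and $\mu_{M+1}=\mu_2$. Using \eqref{eps} for the last sum below, we find
\begin{equation}
\begin{gathered}
L/3\le\sigma_j\mu_j\le2L,\qquad \mu_2+\dots+\mu_M=V_M-V_1>L/8,\\
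\mu_2+\dots+\mu_{M+1}=V_M+V_2-2V_1=L(\alpha-2)/L_1<-L/2 .
\end{gathered}
\label{signs}
\end{equation}

\subsubsection{The profile}

The limiting wave is the even, piecewise linear function
\begin{equation}
Q^M(s)=AV(s)=\sum_{j=1}^{M+2}\mu_j\Lambda(s-x_j^0).
\label{profile}
\end{equation}
Its corners lie at $x_j^0$ and $x_j^0\pm1$. It vanishes for $s\le x_1^0-1$. For $1\le i\le M$, Eq.~\eqref{cells} gives
\begin{equation}
Q^M(x^0_{i+1}-1)=d_1+\dots+d_i=
\begin{cases}1-(M-i)\varepsilon,& i\text{ odd},\\ -(M-i)\varepsilon,& i\text{ even}.\end{cases}
\label{nodes}
\end{equation}
Thus $Q^M$ has $3M$ extrema of alternating sign, and only the central $M+2$ reach the walls. For $M=3$ the extremal values are
\[
1-2\varepsilon,\ -\varepsilon,\ 1,\ -1,\ 1,\ -1,\ 1,\ -\varepsilon,\ 1-2\varepsilon .
\]
On the support of $Q^M$ all slopes have modulus between $1$ and $4M$. With $I_j=[x_j^0-\rho,x_j^0+\rho]$ and $I=\bigcup_jI_j$, we obtain
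\begin{equation}
\sigma_jQ^M\ge\tfrac12\ \text{ on }I_j,\qquad |Q^M|\le1-\rho\ \text{ outside }I .
\label{gap}
\end{equation}

\subsubsection{Strict minimality}

We claim that every symmetric $x$ with $x_j\in I_j$, locked or not, satisfies
\begin{equation}
E(x)-L^2\gtrsim|x-x^0|^2 .
\label{growth}
\end{equation}
Each coefficient of $\sum t_j\chi(\cdot-x^0_j)$ is, up to sign, a jump of this step function. Hence $\Gamma(x^0)\ge1/(8M)$. For small $\rho$ it follows that $\mu(x)-\mu=O(|x-x^0|)$.

Suppose first that $x$ is locked and $t=E(x)-L^2\le1$; the case $t>1$ is trivial. The Hessian of $\mathcal L$ is $\gtrsim1$ on the convex set $\mathcal L^2\le L^2+1$. So the minimizing $\varepsilon_j$ in \eqref{locked} differ from $\varepsilon$ by $O(\sqrt t)$. The sum of squares in \eqref{locked} then shows that the gaps of $x$ and $x^0$ differ by $O(\sqrt t)$. This is \eqref{growth}.

For general $x$, move the two outer points to $\hat x_1=x_{M+1}-1$ and $\hat x_{M+2}=-\hat x_1$. This gives a locked configuration $\hat x$, to which the preceding argument applies. From $dE=-\mu\cdot(d\Gamma)\mu$, the derivative along this move is
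\[
\frac{dE}{dx_1}=-4\mu_1(x)\times
\begin{cases}\mu_2(x)+\dots+\mu_M(x),&x_1<\hat x_1,\\ \mu_2(x)+\dots+\mu_{M+1}(x),&x_1>\hat x_1 .\end{cases}
\]
For small $\rho$, Eq.~\eqref{signs} gives $E(x)-E(\hat x)\gtrsim|x-\hat x|$. Adding the estimate for $\hat x$ proves \eqref{growth}.

\subsection{Passage to the lattice}

We take the force as the unknown, as in the dual action principle~\cite{CE}. Following Nehari's idea~\cite{Nehari}, we optimize the size of each impulse first and its shape afterwards. Outside $I$ we truncate the nonlinearity, a device due to del Pino and Felmer~\cite{dPF}.

\subsubsection{The functional}

Let $G=F^{-1}$, and let $W^*(y)=\int_0^{|y|}G$ be the Legendre transform of $W$. By \eqref{steep}, $W(1)\le2/\kappa$ and $G(y)\le\max(1,y^{1/\kappa})$. For $y>0$ we therefore have
\begin{equation}
y-2/\kappa\le W^*(y)\le y\max(1,y^{1/\kappa}).
\label{Wstar}
\end{equation}
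Convexity gives $F\le rF'$, so $(rF)'\le2rF'$ and $yG(y)\le2W^*(y)$. At $r=G(y)$ one has $y^2G'(y)=F^2/F'$. This is at most $2^{-\kappa}$ if $r\le\frac12$, and at most $rF/\kappa$ otherwise. Hence
\begin{equation}
y^2G'(y)\le\big(1+2W^*(y)\big)/\kappa .
\label{second}
\end{equation}

Set $\theta=1-\rho/2$. Let $\tilde F$ equal $F$ on $[-\theta,\theta]$ and be continued by constants. It is nondecreasing, with Lipschitz constant
\[
\eta=F'(\theta)\le(4/\rho)(1-\rho/4)^\kappa\lesssim1/\kappa .
\]
Let $\tilde W(r)=\int_0^r\tilde F$. For $g\in L^2$ define
\[
J(g)=\max_{Z\in L^2}\Big[\int_{\mathbb R\setminus I}\tilde W\big(A(g+Z)\big)\,ds-\tfrac12\|Z\|^2\Big].
\]
The bracket is strongly concave in $Z$. Its maximizer $Z(g)$ is the unique solution of the contracting equation
\begin{equation}
Z=A\big[1_{\mathbb R\setminus I}\,\tilde F\big(A(g+Z)\big)\big].
\label{Z}
\end{equation}
It depends continuously on $g$, and it is even when $g$ is even. As a maximum of convex functions of $g$, the functional $J$ is convex. It has the continuous subgradient $Z(g)$, so it is $C^1$. Moreover,
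\begin{equation}
0\le J(g)\le\eta\|g\|^2,\qquad\|Z(g)\|\le2\eta\|g\| .
\label{Jbounds}
\end{equation}

A shape $\omega$ is a family of probability densities $\omega_j$ on the intervals $I_j$, with $\sum_j\omega_j$ even. Let $B$ be the set of vectors $m$ with $m_{M+3-j}=m_j$ and $|\mu_j|/2\le m_j\le2|\mu_j|$. Put
\begin{equation}
\begin{gathered}
f=f_{m,\omega}=\sum_j\sigma_jm_j\omega_j,\\
\Phi(m,\omega)=\tfrac12\|Af\|^2+J(Af)-\int_IW^*(f)\,ds,\qquad \Psi(\omega)=\inf_{m\in B}\Phi(m,\omega).
\end{gathered}
\label{Phi}
\end{equation}
The value $-\infty$ is allowed. We shall obtain the wave from a maximizer of $\Psi$.

\subsubsection{Existence and location of the maximizer}

We compare $\Phi$ with
\[
\Phi_\infty(m,\omega)=\tfrac12\sum_{i,j}\sigma_i\sigma_jm_im_j\iint\Lambda(y-y')\,\omega_i(y)\omega_j(y')\,dy\,dy'-\sum_jm_j .
\]
By \eqref{Wstar} and \eqref{Jbounds}, $\Phi\le\Phi_\infty+O(1/\kappa)$. For point masses at $x_j\in I_j$, the minimum of $\Phi_\infty$ over $B$ is $-E(x)/2$. It is attained at $m_j=|\mu_j(x)|$.

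Take $\omega_j$ uniform on an interval of length $1/\kappa$ centered at $x^0_j$. Then $|f|\le\kappa^2$, and \eqref{Wstar} gives
\begin{equation}
\sup\Psi\ge-L^2/2-O(\kappa^{-1/2}).
\label{lower}
\end{equation}
Along a maximizing sequence the integrals of $W^*(m_j\omega_j)$ are bounded. Since $W^*$ is superlinear, a subsequence converges weakly in $L^1$. For each $m$, the functions $Af$ then converge pointwise and boundedly on a fixed compact support, hence in $L^2$. Also, $\int W^*(f)$ is weakly lower semicontinuous. So each $\Phi(m,\cdot)$ is upper semicontinuous, and so is $\Psi$. A maximizer $\omega$ therefore exists.

The key observation is that \emph{$\sigma_i\sigma_j\Lambda(y-y')$ is concave on $I_i\times I_j$ for every pair $i,j$}. For $i=j$ this holds because $\Lambda$ is concave near $0$. For the two locked pairs, $\Lambda$ is convex near $\pm1$ and the signs are opposite, since $M$ is odd. For all other pairs the function is affine.

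Let $\bar x_j$ be the mean of $\omega_j$, and put
\[
v_j=\int|y-\bar x_j|\,\omega_j\,dy,\qquad \delta=\sum_j\int|y-x_j^0|\,\omega_j\,dy,\qquad \bar m_j=|\mu_j(\bar x)| .
\]
We apply Jensen's inequality to the terms with $i\ne j$, and use $\iint|y-y'|\,\omega_j\omega_j\ge v_j$ for the others. This gives
\begin{equation}
\Psi(\omega)\le\Phi(\bar m,\omega)\le-\tfrac12E(\bar x)-\tfrac12\sum_j\bar m_j^2v_j+O(1/\kappa).
\label{upper}
\end{equation}
Together, \eqref{growth}, \eqref{lower} and \eqref{upper} imply
\begin{equation}
\delta\lesssim\kappa^{-1/4},\qquad \Phi(\bar m,\omega)-\Psi(\omega)\lesssim\kappa^{-1/2}.
\label{delta}
\end{equation}

Next we show that $\Phi(\cdot,\omega)$ is strongly convex on $B$. The Gram matrix of the functions $A\omega_j$ is $\Gamma(x^0)+O(\delta)\gtrsim1$, and $J(Af)$ is convex in $m$. By \eqref{lower}, $\int W^*(f_{m,\omega})\lesssim1$ for all $m\in B$. By \eqref{second}, the second derivatives of this integral in $m$ are thus $O(1/\kappa)$. Hence $\Phi(\cdot,\omega)$ is $C^1$ and strongly convex, with modulus $\gtrsim1$.

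Let $m$ be its unique minimizer. By \eqref{delta}, $|m-\bar m|\lesssim\kappa^{-1/4}$, and so
\begin{equation}
m_j=|\mu_j|+O(\kappa^{-1/4}).
\label{masses}
\end{equation}
In particular $m$ is an interior point of $B$. With $f=f_{m,\omega}$, define
\[
Q=A\big(Af+Z(Af)\big).
\]
This function is even and belongs to $H^1(\mathbb R)$, so it vanishes at infinity. Equations~\eqref{Jbounds}, \eqref{delta} and \eqref{masses} give
\begin{equation}
\sup|Q-Q^M|\lesssim\kappa^{-1/4}.
\label{close}
\end{equation}
By \eqref{gap}, $\sigma_jQ>0$ on $I_j$, and $|Q|\le\theta$ outside $I$. The truncation is therefore inactive.

\subsubsection{The wave equation}

It remains to show that $f=F(Q)$ on $I$. There are unique numbers $\nu_j$ such that
\[
\tilde\omega_j=m_j^{-1}F\big(\max(\sigma_jQ-\nu_j,0)\big)
\]
has integral one over $I_j$. They satisfy $\nu_{M+3-j}=\nu_j$, so $\tilde\omega$ is a shape.

Let $\omega^t=(1-t)\omega+t\tilde\omega$, and let $m^t$ minimize $\Phi(\cdot,\omega^t)$ on $B$. By dominated convergence, $\Phi(\cdot,\omega^t)$ is jointly continuous on $B\times[0,1]$. Since $m$ is unique, $m^t\to m$ as $t\to0$. Since $\omega$ maximizes $\Psi$,
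\[
\Phi(m^t,\omega^t)=\Psi(\omega^t)\le\Psi(\omega)\le\Phi(m^t,\omega).
\]
On the left, we bound the convex terms $\frac12\|Af\|^2+J(Af)$ from below by their tangent at $(m^t,\omega)$. We bound $W^*$ from above by its chord. Dividing by $t$ and letting $t\to0$, we obtain, with $\tilde f=f_{m,\tilde\omega}$,
\begin{equation}
\int_I\big[Q\tilde f-W^*(\tilde f)\big]ds\le\int_I\big[Qf-W^*(f)\big]ds .
\label{compare}
\end{equation}
At each point of $I_j$, however, $|\tilde f|$ is the unique maximizer of $(\sigma_jQ-\nu_j)y-W^*(y)$ over $y\ge0$. Moreover, $|f|$ and $|\tilde f|$ have the same integral over $I_j$. So \eqref{compare} forces $f=\tilde f$.

It follows that
\[
\frac{\partial\Phi}{\partial m_j}=\int_{I_j}\big[\sigma_jQ-G(m_j\omega_j)\big]\omega_j\,ds=\nu_j .
\]
The vector $\nu$ is symmetric and $m$ is an interior minimum, so $\nu=0$. Thus $f=F(Q)$ on $I$. Now \eqref{Z} gives $Af+Z=AF(Q)$, and $Q$ solves \eqref{wave}.

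\subsection{Counting the zeros}

Let $s_*=x^0_{M+2}+1-h_1$ be the position of the last maximum of $Q^M$, whose height is $\alpha$. Put $z=s_*+h_1/2$ and $r=\varepsilon/(8M)$.

In $[-z,z]$ the profile $Q^M$ has $3M-1$ zeros, each at distance at least $2r$ from all corners. Outside the $r$-neighborhoods of these zeros $|Q^M|\ge r$, so $Q\ne0$ there by \eqref{close}. Inside them we use \eqref{deriv}. The mass of $\omega_j$ at distance $r$ or more from $x_j^0$ is at most $\delta/r$, and $|F(Q)|\le\eta$ outside $I$. Hence $Q'=(Q^M)'+O(\kappa^{-1/4})$ in these neighborhoods. Each of them contains exactly one zero of $Q$, and it is simple.

Finally we show that $Q>0$ on $[z,\infty)$. The point $z-1$ is the zero of $Q^M$ between $x^0_{M+1}$ and $x^0_{M+2}$. Beyond it $Q^M>-\frac13$, by \eqref{epsbounds} and \eqref{nodes}. So \eqref{close} gives
\[
Q\ge-\tfrac12\ \text{ on }[z-1,s_*],\qquad Q>0\ \text{ on }[s_*,z],\qquad Q\ge0.55\ \text{ on }[s_*,s_*+h_1/10].
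\]
For $s\ge z$, the kernel $\Lambda(s-y)$ is nondecreasing in $y\le z$ and vanishes for $y<z-1$. Since $F(0.55)\ge1.1^\kappa F(\frac12)$,
\[
\int_{-\infty}^z\Lambda(s-y)F(Q(y))\,dy\ge\Lambda(s-s_*)\Big[\frac{h_1}{10}F(0.55)-F(\tfrac12)\Big]\ge0 .
\]
Therefore
\begin{equation}
Q(s)\ge\int_z^\infty\Lambda(s-y)F(Q(y))\,dy\qquad(s\ge z).
\label{positive}
\end{equation}
The number $N=\sup_{s\ge z}\max(-Q,0)\le\theta$ thus satisfies $N\le F(N)\le\eta N$, so $N=0$. At a first zero $s>z$, the right side of \eqref{positive} would be positive. Hence there is no such zero, and Theorem~1 is proved.

\section{Exact form of the tails}
\label{sec:tails}

We return to the power law \eqref{power}, now with an arbitrary $n>1$.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $Q$ be a solitary wave of unit velocity that is positive for all large $s$. There is a positive, $1$-periodic $C^1$ function $P$ such that $\Theta(s)=n^sP(s)$ has $\Theta'>0$ and}
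\begin{equation}
Q(s)=n^{\frac{2n}{(n-1)^2}}\;\Theta'(s)^{\frac2{n-1}}\;e^{-\Theta(s)}\,\big[1+O(n^{-s})\big],\qquad s\to\infty .
\label{tail}
\end{equation}
\emph{If $Q$ is positive everywhere and $n\ge5$, then $\max P/\min P\ge c\,n^{1/32}$ with an absolute $c>0$. This ratio also tends to infinity with $n$ for the waves of Theorem~1 with fixed $M$.}
\medskip

In particular, for large $n$ the quantity $n^{-s}\log Q(s)$ has no limit, and the law $\exp(-Cn^s)$ cannot hold with a constant $C$.

The proof justifies the Laplace approximation of Ref.~\cite{AP} and keeps its prefactor. The difficulty is to show that the decay length $\ell=-Q/Q'$ varies slowly. In the next three subsections $s$ is large, $f=Q^n$, and the constants may depend on $n$ and $Q$.

\subsection{Size of the decay length}

By \eqref{wave} and \eqref{deriv}, $-Q'(s)\ge Q(s)-2\sup_{y\ge s}f(y)$. So $-Q'\ge Q/2$ at every large $s$ with $Q(s)=\sup_{y\ge s}Q(y)$. Every large $s$ has this property, since otherwise the supremum would be attained at such a point with $Q'=0$. Thus $0<\ell\le2$.

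Differentiating \eqref{wave} gives $Q/\ell=\Lambda*(nf/\ell)$. Hence $\sup_{y\ge s}\ell\le n^{-1}\sup_{y\ge s-1}\ell$, and $\ell(s)\le Cn^{-s}$. In particular, $f(s)/f(s-1)\le\zeta(s):=\exp(-cn^s)$.

Define
\[
\phi_0(s)=f(s-1),\qquad \phi_{i+1}(s)=\int_s^\infty\phi_i\,dy,\qquad b_i=-\phi_i/\phi_i' ,
\]
so that $b_0(s)=\ell(s-1)/n$. Since $Q''=f(s-1)-2f(s)+f(s+1)$, the functions $Q''$, $-Q'$ and $Q$ equal $\phi_0$, $\phi_1$ and $\phi_2$ up to factors $1+O(\zeta)$. As $1+\ell'=QQ''/Q'^2$, we get
\begin{equation}
\ell=b_2\,[1+O(\zeta)],\qquad 1+\ell'=(1+b_2')[1+O(\zeta)]>0 .
\label{ellb}
\end{equation}
For $i=0,1$, the definitions and an integration by parts give
\begin{gather}
b_{i+1}(s)=\int_s^\infty b_i(y)\,\frac{-\phi_i'(y)}{\phi_i(s)}\,dy,
\label{average}\\
1+b_{i+1}'=\frac{b_{i+1}}{b_i}=\frac1{1-a_i},\qquad a_i(s)=\int_s^\infty b_i'(y)\,\frac{\phi_i(y)}{\phi_{i+1}(s)}\,dy .
\label{slope}
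\end{gather}
Both integrals are averages with respect to probability densities. In particular, $b_i\le Cn^{-s}$ and $b_{i+1}'\ge a_i\ge\inf_{y\ge s}b_i'$.

By \eqref{ellb}, $\beta(s)=\sup_{y\ge s}\max(-\ell',0)$ is at most one and satisfies $\beta(s)\le\beta(s-1)/n+C\zeta(s)$. Hence
\begin{equation}
\ell',\ b_1',\ b_2'\ \ge\ -Cn^{-s}.
\label{onesided}
\end{equation}
For the bounded function $w(s)=n^s\ell(s)$, this yields $w'\ge-C_0$ and
\begin{equation}
\frac{w(s)}{w(s-1)}=(1+b_1')(1+b_2')[1+O(\zeta)]\ge1-Cn^{-s}.
\label{ratio}
\end{equation}
So $w$ is bounded away from zero, and $b_i\ge cn^{-s}$. Also, the $1$-periodic limit $w_\infty(s)=\lim_{j\to\infty}w(s+j)$ exists, and $u=w_\infty-w\ge-Cn^{-s}$.

\subsection{Uniform convergence}

We now show that $u(s)\to0$. Applying \eqref{average} twice gives $b_2(s+1)=\langle\ell(s+T)\rangle/n$, where the brackets denote the mean over a random shift $T\ge0$. In \eqref{average} the mean of $y-s$ is $b_{i+1}(s)$, and $y-s$ exceeds $t$ with probability $\exp(-\int_s^{s+t}dy/b_i)$. Fix $R>1$ and put $t=Rn^{-s}\le1$. Then
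\[
\langle T\rangle\le Cn^{-s},\qquad \operatorname{Prob}(T>t)\ge e^{-CR},\qquad w(s+1)=\langle w(s+T)\rangle+O(n^{-s}).
\]
By iteration, $w(s+j)=\langle w(s+S_j)\rangle+O(n^{-s})$ with $S_j\ge0$ and $\langle S_j\rangle\le Cn^{-s}$, uniformly in $j$.

Let $\Delta=w(s+t)-w(s)+C_0t\ge0$. If $S_j\le t$, then $w(s+S_j)\le w(s)+\Delta$. The event $S_j>t$ has probability at most $C/R$. Hence
\[
u(s)\le\Delta+C/R+Cn^{-s}.
\]
On the other hand, $w(s+T)\ge w(s)-C_0T$ always, and $\Delta$ can be added on the right when $T>t$. Hence
\[
u(s)-u(s+1)=w(s+1)-w(s)\ge e^{-CR}\Delta-Cn^{-s}.
\]
Eliminating $\Delta$, we find
\[
u(s+1)-C/R\le(1-e^{-CR})\,[u(s)-C/R]+Cn^{-s}.
\]
So $\limsup_{s\to\infty}u\le C/R$ for every $R$, and $u\to0$.

Now \eqref{onesided} and \eqref{ratio} imply $b_1',b_2'\to0$. Therefore $D(s)=\sup_{y\ge s}|\ell'|$ tends to zero. From \eqref{ellb} and \eqref{slope},
\[
D(s)\le\frac{D(s-1)}{n-2D(s-1)}+C\zeta(s).
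\]
This first gives $D=O(n^{-s/2})$. The correction in the denominator is then summable, and so
\begin{equation}
\ell',\ b_1',\ b_2'=O(n^{-s}),\qquad w=w_\infty+O(n^{-s}).
\label{slow}
\end{equation}
In particular $w_\infty$ is continuous.

\subsection{The prefactor}

Let $h(s)=n^s/w_\infty(s)$, so that $h(s+1)=nh(s)$. Since $\phi_2=\phi_0b_1b_2$, Eq.~\eqref{slow} gives
\[
Q(s)=Q(s-1)^n\,h(s)^{-2}\,[1+O(n^{-s})].
\]
The function $K=n^{2n/(n-1)^2}h^{2/(n-1)}$ satisfies $K(s)=K(s-1)^nh(s)^{-2}$ exactly. Thus $U=-\log(Q/K)$ obeys $U(s)=nU(s-1)+O(n^{-s})$. Consequently
\begin{equation}
\Theta(s)=\lim_{j\to\infty}n^{-j}U(s+j)=-\lim_{j\to\infty}n^{-j}\log Q(s+j)
\label{Theta}
\end{equation}
exists for all real $s$, with $\Theta(s+1)=n\Theta(s)$ and $U=\Theta+O(n^{-s})$.

The derivatives of the last sequence in \eqref{Theta} are $n^s/w(s+j)$. They converge locally uniformly to $h$. Hence $\Theta'=h>0$, and $(n-1)\Theta(s)=\Theta(s+1)-\Theta(s)>0$. This proves \eqref{tail}.

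\subsection{Modulation of the decay}

Suppose that $n\ge2$ and $|Q'|\le b$, with $b\ge1$. Let $x$ be the last point where $|Q|=\frac12$, and suppose that $Q>0$ on $[x,\infty)$. Such a point exists because \eqref{wave} forces $\max|Q|\ge1$. Iterating \eqref{wave} gives $Q(x+j)\le2^{-n^j}$, so $\Theta(x)\ge\log2$.

Put $\tau=1/(8b)$ and $\tau_j=2^{-j}\tau$. Let $c_j$ be the minimum of $Q$ on $[x+\tau+j,\,x+\tau+j+\tau_j]$. Then $c_0\ge\frac14$. Keeping in \eqref{wave} only the first piece, of length $\tau_{j+1}$, of the integration range gives $c_{j+1}\ge\tau_{j+1}^2c_j^n/2$. By \eqref{Theta},
\[
\Theta(x+\tau)\le\log4+\sum_{j\ge1}2^{-j}\log(2/\tau_j^2)=:C_b ,
\]
which does not depend on $n$. Therefore
\begin{equation}
\frac{P(x)}{P(x+\tau)}\ge\frac{\log2}{C_b}\;n^{1/(8b)} .
\label{modulation}
\end{equation}

For the waves of Theorem~1, the point $x$ lies beyond $s_*$. By \eqref{deriv} and \eqref{masses}, $b$ can be chosen to depend only on $M$.

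For an everywhere positive wave with maximum $a$, Eq.~\eqref{wave} shows that the integral of $f$ over any unit interval is at most $2a$. So $|Q'|\le2a$ by \eqref{deriv}. Evaluating \eqref{wave} at the maximum then gives
\[
a\ge\tfrac12\int_{-1/2}^{1/2}a^n(1-2|y|)^n\,dy=\frac{a^n}{2(n+1)} .
\]
For $n\ge5$ this implies $a\le2$, so \eqref{modulation} holds with $b=4$. This completes the proof of Theorem~2.

\section{Conclusion}
\label{sec:con}

For large $n$, the familiar compacton of the power-law lattice is one of at least $n^\gamma$ solitary waves of the same velocity. In the new waves a bond oscillates several times between the two walls of the potential. It then hands the oscillation to its neighbor through two pairs of nearly simultaneous collisions, without radiation. The tails of these waves, and of all waves of one sign for every $n>1$, follow Eq.~\eqref{tail}. The double-logarithmic decay rate $d\log|\log Q|/ds$ approaches the periodic function $\log n+P'/P$, whose mean is $\log n$. This agrees with the averaged rate measured in Ref.~\cite{AP} and is consistent with the oscillations reported there.

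Several questions remain. We have not computed $C_*$, so Theorem~1 makes no claim for moderate indices such as $n=3$. It also needs both attraction and repulsion, and does not apply to loose beads. We have proved that $P$ is nonconstant only for large $n$. Finally, we have not studied the stability of the new waves, nor whether one fixed $n$ admits infinitely many of them.

\end{document}
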